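\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{An Elementary Proof of Reconstruction and Stability\\ in the Linearized Boundary Control Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oksanen, Yang and Yang reconstructed a perturbation of the potential in the wave equation from the linearized Neumann-to-Dirichlet map. They proved Lipschitz-type stability at the zero background and H\"older-type stability at a smooth background. Their proof rests on the geometric control theorem, a regularity theory for controls, and a resolvent estimate from scattering theory. We give a short proof that needs none of the three. The controls come from an explicit formula and the Fredholm alternative, and the Helmholtz solutions come from time averages of controlled waves. No hypothesis is added, and the exponents in both stability estimates improve.
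\end{abstract}

\section{Introduction}

This paper gives a self-contained proof of the reconstruction formulae and stability estimates of Oksanen, Yang and Yang~\cite{OYY} for the linearized inverse boundary value problem of finding a potential in the wave equation.

\medskip
\textbf{Formulation.}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded open set with smooth boundary and outer unit normal $\nu$, and let $T>0$. For a potential $q\in L^\infty(\Omega)$, consider
\begin{equation}\label{eq:bvp}
\left\{
\begin{array}{rcll}
\p_t^2u-\Delta u+qu&=&0&\quad\text{in }(0,2T)\times\Omega,\\
\p_\nu u&=&f&\quad\text{on }(0,2T)\times\p\Omega,\\
u(0)=\p_tu(0)&=&0&\quad\text{in }\Omega.
\end{array}
\right.
\end{equation}
The Neumann-to-Dirichlet (ND) map $\Lambda_q$ sends $f$ to the boundary values of $u$, and the inverse problem asks for $q$ given $\Lambda_q$. As in the theorems of~\cite{OYY}, the wave speed is constant and normalized to one. Their geometric hypothesis, that every maximal geodesic in $\Ob$ is shorter than $T$, then reads
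\begin{equation}\label{eq:G}
\Ob\text{ contains no line segment of length }T.
\end{equation}
We assume \eqref{eq:G} throughout. The domain need not be convex, and $T$ may be much smaller than its diameter.

\medskip
\textbf{Literature.}
Rakesh and Symes~\cite{RS} used geometric optics to show that $\Lambda_q$ determines $q$ for large $T$, and Sun~\cite{Sun} obtained H\"older stability. The boundary control (BC) method is due to Belishev~\cite{Bel} and starts from an identity of Blagoveshchenskii~\cite{Bla}, which we use in the operator form of~\cite{BKLS}. Liu and Oksanen~\cite{LO} combined it with exact controllability to reconstruct the Fourier transform of $c^{-2}$, where $c$ is an unknown wave speed.

The linearized BC method of~\cite{OYY} steers waves to solutions of a Helmholtz equation and inserts them into an integral identity with a free spectral parameter. The controls are supplied by a theorem of Ervedoza and Zuazua~\cite{EZ}, which relies on the geometric control theorem of Bardos, Lebeau and Rauch~\cite{BLR}. The Helmholtz solutions are supplied by a high-frequency resolvent estimate~\cite[Theorem 3.1]{DZ}. The later papers \cite{OYY2,YY,Y} quote or adapt the same controllability argument.

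Our replacement for these results draws on classical ideas. Controlling a wave by letting it run out of the domain goes back to Russell~\cite{Rus} and Littman~\cite{Lit}, and superposing geometric optics solutions goes back to Lax~\cite{Lax}. The removal of a finite-dimensional obstruction by means of an eigenvector is the device used in~\cite{BLR}. Passing from waves to resolvent bounds by integration in time is familiar from Vainberg's method~\cite{Vai}.

\medskip
\textbf{Linearization.}
Fix a known background $q_0\in C^\infty(\Ob)$, extended to a function in $C_c^\infty(\R^n)$, and put
\[
A:=-\Delta+q_0,\qquad \Box:=\p_t^2+A .
\]
Let $u^f$ solve \eqref{eq:bvp} with $q=q_0$. For $q=q_0+\epsilon\dot q$ with $\dot q\in L^\infty(\Omega)$, the derivative $\dot u^f$ of the solution at $\epsilon=0$ satisfies\footnote{The source term is displayed with the opposite sign in the introduction of~\cite{OYY}. The identities there are obtained by differentiating in $\epsilon$ and correspond to the sign in \eqref{eq:lin}.}
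\begin{equation}\label{eq:lin}
\Box\dot u^f=-\dot q\,u^f,\qquad \p_\nu\dot u^f=0,\qquad \dot u^f(0)=\p_t\dot u^f(0)=0 .
\end{equation}
The linearized ND map is $\dot\Lambda f:=\dot u^f|_{(0,2T)\times\p\Omega}$, and the task is to recover $\dot q$ from it.

\medskip
\textbf{Main Results.}
We prove all four theorems of~\cite{OYY}, numbered 5, 7, 8 and 9 in the arXiv version, together with the existence of the controls and Helmholtz solutions that appear in them. For $q_0=0$, Theorem~\ref{thm:recon1} is the reconstruction formula and Theorem~\ref{thm:stab1} is the Lipschitz-type estimate, whose constant now grows like $\lambda^3$ in the spectral parameter instead of $\lambda^5$. For general $q_0$, Theorem~\ref{thm:recon2} is the reconstruction formula and Theorem~\ref{thm:stab2} is the H\"older estimate in $H^{-s}$, with exponent $\frac{2s}{7(n+2s)}$ instead of $\frac{2s}{11(n+2s)}$.

The integral identity and the way the theorems follow from it are due to~\cite{OYY}. The simplification has three parts.
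\begin{itemize}
\item The identity is obtained directly from Green's formula, without passing through the nonlinear problem.
\item A single explicit amplitude \eqref{eq:a} solves the control problem up to a compact error. The error is removed by noting that the reachable states are invariant under $A$.
\item No scattering theory is needed, because the time average \eqref{eq:r} of a controlled wave inverts $\lambda-A$ with the required bound.
\end{itemize}
We take for granted only textbook material: energy estimates, elliptic regularity, basic properties of Sobolev spaces, and the Fredholm alternative. The two auxiliary propositions of~\cite{OYY} on the identity and on controllability also allow a variable speed. The four theorems do not, and we do not treat that case.

\medskip
\textbf{Paper Structure.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:id} proves the integral identity and constructs the controls. Section~\ref{sec:main} deduces the four theorems. Two short lemmas, both consequences of Plancherel's theorem, are proved in the appendix.

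\section{Preliminaries}\label{sec:prelim}

Write $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\p\Omega$. Functions are complex-valued, and $(u,v)_X:=\int_Xuv$ is bilinear. We extend $\dot q$ by zero and set $\hat{\dot q}(\xi):=\int e^{i\xi\cdot x}\dot q(x)\,dx$. Constants depend only on $\Omega$, $T$, $q_0$ and the Sobolev indices unless we say otherwise, and $m$ always denotes a nonnegative integer.

A \emph{control} is a function in $C_c^\infty((0,T]\times\p\Omega)$. A \emph{wave} is a function $u\in C^\infty(\overline Q)$ that satisfies $\Box u=0$ in $Q$ and vanishes near $t=0$. If $u$ is a wave, then $f=\p_\nu u$ is a control and $u=u^f$ in $Q$.

We recall three standard facts about the Neumann problem~\cite{LM}. The first two follow from the energy estimate for time derivatives and elliptic regularity. The third is the transpose of the energy estimate.
\begin{enumerate}
\item[(a)] If $F\in C^\infty(\overline Q)$ vanishes near $t=0$, then the solution of $\Box w=F$ with zero Neumann and initial data is smooth, vanishes near $t=0$, and satisfies
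\[
\norm{w}_{H^{m+1}(Q)}+\norm{w(T)}_{H^{m+1}(\Omega)}\le C_m\norm{F}_{H^m(Q)} .
\]
\item[(b)] If $f$ is smooth and vanishes near $t=0$, then $u^f$ is smooth, $\dot u^f$ is smooth in $t$ with values in $H^2(\Omega)$, and both vanish near $t=0$. The maps $f\mapsto u^f$ and $f\mapsto\dot u^f$ commute with $\p_t$.
\item[(c)] The map $f\mapsto u^f$ is bounded from $L^2((0,2T)\times\p\Omega)$ to $C([0,2T];L^2(\Omega))$. Hence $\dot\Lambda$ is bounded on $L^2((0,2T)\times\p\Omega)$, by the energy estimate for \eqref{eq:lin} and the trace theorem.
\end{enumerate}

For a function $v$ of time and $0\le t\le T$, let
\[
Rv(t):=v(T-t),\qquad Jv(t):=\frac12\int_t^{2T-t}v(\tau)\,d\tau .
\]
Both operators commute with $\p_t^2$. Moreover $Jv(T)=0$ and $\p_tJv(T)=-v(T)$. Let $\dot\Lambda_T$ be the linearized ND map on the time interval $(0,T)$. The \emph{linearized connecting operator} is
\[
\dot Kh:=J\dot\Lambda h-R\dot\Lambda_TRJh,\qquad h\in L^2(\Sigma),
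\]
where $h$ is extended by zero to $t>T$. As in~\cite{OYY}, the size of the data is measured by
\[
\delta:=\norm{\dot K}_{L^2(\Sigma)\to L^2(\Sigma)}+\norm{\dot\Lambda_T}_{H^2(\Sigma)\to H^3(\Sigma)} .
\]
The second norm is taken over controls. The estimates below are trivial if it is infinite, and their proofs use only the weaker norm $H^2(\Sigma)\to H^1(\Sigma)$.

Finally, let $y,w\in C^2([0,T];H^2(\Omega))$, with $y=0$ near $t=0$, $w(T)=0$ and $\p_\nu w=0$. Green's formula states that
\begin{equation}\label{eq:green}
(\Box y,w)_Q-(y,\Box w)_Q=-(y(T),\p_tw(T))_\Omega-(\p_\nu y,w)_\Sigma .
\end{equation}

\section{Integral Identity and Controllability}\label{sec:id}

We begin with the identity of~\cite{OYY}. For controls $f,h$ and $\lambda\in\R$, the number
\[
B_\lambda(f,h):=-(\p_t^2f+\lambda f,\dot Kh)_\Sigma-(\dot\Lambda f(T),h(T))_{\p\Omega}
\]
is determined by $\dot\Lambda$.

\begin{prop}\label{prop:id}
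Let $f,h$ be controls such that $\phi=u^f(T)$ and $\psi=u^h(T)$ satisfy $A\phi=\lambda\phi$ and $A\psi=\lambda\psi$ in $\Omega$. Then
\begin{equation}\label{eq:id}
(\dot q\phi,\psi)_\Omega=B_\lambda(f,h).
\end{equation}
\end{prop}

\begin{proof}
Put $g:=\p_t^2f+\lambda f$. By (b) and the equations for $u^f$ and $\dot u^f$,
\[
u^g=(\lambda-A)u^f,\qquad \dot u^g=(\lambda-A)\dot u^f-\dot q\,u^f .
\]
In particular $u^g(T)=0$. We claim that
\begin{equation}\label{eq:claim}
(g,\dot Kh)_\Sigma=(\dot u^g(T),u^h(T))_\Omega\qquad\text{for every }h\in L^2(\Sigma).
\end{equation}
By (c) it suffices to take $h\in C_c^\infty(\Sigma)$, so that $RJh$ vanishes near $t=0$. The functions
\[
w:=Ju^h-Ru^{RJh},\qquad \dot w:=J\dot u^h-R\dot u^{RJh}
\]
have zero Neumann data, vanish at $t=T$, and satisfy
\[
\Box w=0,\qquad \Box\dot w=-\dot qw,\qquad \p_tw(T)=-u^h(T),\qquad \dot w|_\Sigma=\dot Kh .
\]
Applying \eqref{eq:green} to the pairs $(u^g,\dot w)$ and $(\dot u^g,w)$ gives
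\[
(\dot qu^g,w)_Q=-(g,\dot Kh)_\Sigma,\qquad -(\dot qu^g,w)_Q=(\dot u^g(T),u^h(T))_\Omega ,
\]
which proves \eqref{eq:claim}.

Return to the given $h$. We have $(\lambda-A)\psi=0$, $\p_\nu\psi=h(T)$ and $\p_\nu\dot u^f=0$. Integration by parts in $\Omega$ therefore turns \eqref{eq:claim} into
\[
(g,\dot Kh)_\Sigma=\big((\lambda-A)\dot u^f(T)-\dot q\phi,\psi\big)_\Omega
=-(\dot\Lambda f(T),h(T))_{\p\Omega}-(\dot q\phi,\psi)_\Omega .\qedhere
\]
\end{proof}

We now show that every smooth state can be reached. This is the only place where \eqref{eq:G} is used.

\begin{prop}\label{prop:control}
For every $\phi\in C^\infty(\Ob)$ there is a wave $u$ such that $u(T)=\phi$ and
\begin{equation}\label{eq:control}
\norm{u}_{H^m(Q)}\le C_m\norm{\phi}_{H^m(\Omega)}\qquad\text{for all }m.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an approximate solution.}
Choose a smooth $\gamma\ge0$ on $\R^n$ whose zero set is exactly $\Ob$. For $\theta\in\Sph$ let
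\[
b(t,x,\theta):=\int_0^t\gamma(x-\tau\theta)\,d\tau,\qquad\text{so that}\qquad(\p_t+\theta\cdot\nabla)b=\gamma(x).
\]
By \eqref{eq:G} and compactness, $b(T,x,\theta)\ge c>0$ on $\Ob\times\Sph$. Take $\chi\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,c/2]$ and to $1$ on $[c,\infty)$, and set
\begin{equation}\label{eq:a}
a(t,x,\theta):=\chi\Big(\int_0^t\gamma(x-\tau\theta)\,d\tau\Big).
\end{equation}
On $\Ob\times\Sph$ this amplitude vanishes near $t=0$, equals $1$ at $t=T$, and satisfies the transport equation $(\p_t+\theta\cdot\nabla)a=0$. With $e_\xi:=e^{i(x\cdot\xi+(T-t)|\xi|)}$ and $\theta=\xi/|\xi|$, it follows that
\[
\Box(ae_\xi)=\big(\Box a-2i|\xi|(\p_t+\theta\cdot\nabla)a\big)e_\xi=(\Box a)e_\xi\qquad\text{in }Q .
\]

Fix a linear extension operator $E:C^\infty(\Ob)\to C_c^\infty(\R^n)$ that is bounded in every $H^m$ norm. Write $E\phi(x)=\int e^{ix\cdot\xi}\beta(\xi)\,d\xi$ and define, in $Q$,
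\[
v:=\int a\,e_\xi\,\beta(\xi)\,d\xi,\qquad\text{so that}\qquad v(T)=\phi,\qquad \Box v=\int(\Box a)\,e_\xi\,\beta(\xi)\,d\xi .
\]
Both $v$ and $\Box v$ vanish near $t=0$. By Lemma~\ref{lem:bounded}, both are bounded in $H^m(Q)$ by $C_m\norm{\phi}_{H^m(\Omega)}$. Let $w$ be given by (a) with $F=\Box v$, and put $U\phi:=v-w$ and $N\phi:=w(T)$. Then $U\phi$ is a wave, and
\begin{equation}\label{eq:U}
U\phi(T)=(I-N)\phi,\qquad \norm{U\phi}_{H^m(Q)}+\norm{N\phi}_{H^{m+1}(\Omega)}\le C_m\norm{\phi}_{H^m(\Omega)} .
\end{equation}

\emph{Step 2: reduction to finitely many states.}
By \eqref{eq:U}, $N$ extends to a bounded map $H^m(\Omega)\to H^{m+1}(\Omega)$ for each $m$, and so it is compact on $L^2(\Omega)$. Thus the range of $I-N$ in $L^2(\Omega)$ is closed and has a finite-dimensional complement $Z$. By density we may take $Z\subset C^\infty(\Ob)$. The open mapping theorem lets us write each $\phi\in C^\infty(\Ob)$ as
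\begin{equation}\label{eq:split}
\phi=(I-N)\psi+z,\qquad z\in Z,\qquad \norm{\psi}_{L^2(\Omega)}+\norm{z}_{L^2(\Omega)}\le C\norm{\phi}_{L^2(\Omega)} .
\end{equation}
Induction on $m$ in $\psi=\phi-z+N\psi$ shows that $\psi\in C^\infty(\Ob)$ and $\norm{\psi}_{H^m(\Omega)}\le C_m\norm{\phi}_{H^m(\Omega)}$. So the wave $U\psi$ reaches $\phi-z$ and obeys the bound \eqref{eq:control}. It remains to reach each element of a basis of $Z$ by some wave, since adding the corresponding linear combination to $U\psi$ preserves the bound.

\emph{Step 3: every state is reached.}
Let $\mathcal W:=\{u(T):u\text{ is a wave}\}$. By Step 2, $\mathcal W$ has finite codimension in $C^\infty(\Ob)$. It is invariant under $A$, because $Au=-\p_t^2u$ is a wave whenever $u$ is. Suppose that $C^\infty(\Ob)/\mathcal W\ne0$. Then the transpose of $A$ has an eigenvector in the dual of this finite-dimensional space. That is, there are $\mu\in\mathbb C$ and a linear functional $\ell\ne0$ on $C^\infty(\Ob)$ with
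\[
\ell|_{\mathcal W}=0,\qquad \ell\circ A=\mu\ell .
\]
By \eqref{eq:split}, $|\ell(\phi)|=|\ell(z)|\le C\norm{\phi}_{L^2(\Omega)}$, so $\ell=(g,\cdot)_\Omega$ for some nonzero $g\in L^2(\Omega)$. Extend $g$ by zero. Testing $\ell\circ A=\mu\ell$ on restrictions of functions in $C_c^\infty(\R^n)$ gives $\Delta g=(q_0-\mu)g$ in $\R^n$. Since $g$ has compact support, Lemma~\ref{lem:ucp} yields $g=0$, a contradiction.
\end{proof}

The two propositions combine into the estimate behind both stability theorems.

\begin{coro}\label{cor:est}
If $\phi,\psi\in C^\infty(\Ob)$ satisfy $A\phi=\lambda\phi$ and $A\psi=\lambda\psi$ in $\Omega$, then
\[
|(\dot q\phi,\psi)_\Omega|\le C\delta\,\norm{\phi}_{H^4(\Omega)}\norm{\psi}_{H^2(\Omega)},
\]
with $C$ independent of $\lambda\in\R$.
\end{coro}

\begin{proof}
Let $f,h$ be the Neumann data of the waves that Proposition~\ref{prop:control} assigns to $\phi,\psi$. By \eqref{eq:control}, the trace theorem, and the relations $\lambda\phi=A\phi$ and $h(T)=\p_\nu\psi$,
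\begin{gather*}
\norm{f}_{H^2(\Sigma)}+|\lambda|\norm{f}_{L^2(\Sigma)}\le C\big(\norm{\phi}_{H^4(\Omega)}+\norm{A\phi}_{H^2(\Omega)}\big)\le C\norm{\phi}_{H^4(\Omega)},\\
\norm{h}_{L^2(\Sigma)}+\norm{h(T)}_{L^2(\p\Omega)}\le C\norm{\psi}_{H^2(\Omega)} .
\end{gather*}
Also $\norm{\dot\Lambda f(T)}_{L^2(\p\Omega)}\le C\norm{\dot\Lambda_Tf}_{H^1(\Sigma)}\le C\delta\norm{f}_{H^2(\Sigma)}$. Apply the Cauchy--Schwarz inequality to the two terms of $B_\lambda(f,h)$ in \eqref{eq:id}.
\end{proof}

\section{Stability and Reconstruction}\label{sec:main}

\subsection{Case 1: $q_0=0$}

Here $n\ge1$ is arbitrary, and plane waves solve the Helmholtz equation exactly.

\begin{thm}\label{thm:recon1}
Let $q_0=0$, $\lambda\ge0$ and $\theta\in\Sph$. There are controls $f,h$ with $u^f(T)=u^h(T)=e^{i\sqrt\lambda\theta\cdot x}$, and for any such controls
\[
\hat{\dot q}(2\sqrt\lambda\theta)=-(\p_t^2f+\lambda f,\dot Kh)_\Sigma-(\dot\Lambda f(T),h(T))_{\p\Omega}.
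\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:control} gives the controls, and Proposition~\ref{prop:id} gives the formula.
\end{proof}

\begin{thm}\label{thm:stab1}
Let $q_0=0$. There is $C>0$ such that
\[
|\hat{\dot q}(2\sqrt\lambda\theta)|\le C(1+\lambda)^3\delta\qquad\text{for all }\lambda\ge0,\ \theta\in\Sph .
\]
\end{thm}

\begin{proof}
Take $\phi=\psi=e^{i\sqrt\lambda\theta\cdot x}$ in Corollary~\ref{cor:est}, and use $\norm{\phi}_{H^m(\Omega)}\le C_m(1+\lambda)^{m/2}$.
\end{proof}

\begin{remark}
The estimate is printed in~\cite{OYY} with the factor $(2+\lambda)\lambda^4$ and at the frequency $\sqrt{2\lambda}\theta$. For $\lambda\ge1$ it follows from Theorem~\ref{thm:stab1} on replacing $\lambda$ by $\lambda/2$. For small $\lambda$, the factor $\lambda^4$ must be read as $(1+\lambda)^4$. It stands for $\norm{e^{i\sqrt\lambda\theta\cdot x}}_{H^4(\Omega)}^2$, and taken literally it would force $\int\dot q=0$ whenever $\delta<\infty$. With this reading, Theorem~\ref{thm:stab1} implies the estimate for all $\lambda\ge0$.
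\end{remark}

\subsection{Case 2: general $q_0$}

Plane waves must now be corrected, and Proposition~\ref{prop:control} already provides the correction.

\begin{lemma}\label{lem:helm}
For every $\zeta\in\R^n$ there is a solution $\phi=e^{i\zeta\cdot x}+r\in C^\infty(\Ob)$ of $A\phi=|\zeta|^2\phi$ with
\[
\norm{r}_{H^m(\Omega)}\le C_m(1+|\zeta|)^{m-1}\qquad\text{for all }m.
\]
\end{lemma}

\begin{proof}
Put $k=|\zeta|$. Let $u$ be the wave that Proposition~\ref{prop:control} assigns to $q_0e^{i\zeta\cdot x}$, and set
\begin{equation}\label{eq:r}
r:=\int_0^T\frac{\sin k(T-t)}{k}\,u(t)\,dt ,
\end{equation}
where the kernel means $T-t$ if $k=0$. Two integrations by parts in $t$ give
\[
(k^2-A)r=\int_0^T\frac{\sin k(T-t)}{k}\,(k^2+\p_t^2)u(t)\,dt=u(T)=q_0e^{i\zeta\cdot x}.
\]
Since $(k^2-A)e^{i\zeta\cdot x}=-q_0e^{i\zeta\cdot x}$, the function $\phi$ solves the equation. The kernel is bounded by $\min(T,1/k)$, and $\norm{u}_{H^m(Q)}\le C_m(1+k)^m$ by \eqref{eq:control}. This gives the bound on $r$.
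\end{proof}

From now on $n\ge2$, as in the corresponding case of~\cite{OYY}. Given $\xi\in\R^n$, choose a unit vector $\omega\perp\xi$. For $l\ge0$ put
\[
\zeta_\pm:=\tfrac12\xi\pm l\omega,\qquad \lambda:=|\zeta_\pm|^2=\tfrac14|\xi|^2+l^2 .
\]
If $\phi_\pm=e^{i\zeta_\pm\cdot x}+r_\pm$, then expanding the product $\phi_+\phi_-$ gives, with norms in $L^2(\Omega)$,
\begin{equation}\label{eq:err}
\big|\hat{\dot q}(\xi)-(\dot q\phi_+,\phi_-)_\Omega\big|\le C\norm{\dot q}_{L^\infty(\Omega)}\big(\norm{r_+}+\norm{r_-}+\norm{r_+}\norm{r_-}\big).
\end{equation}

\begin{thm}\label{thm:recon2}
Let $n\ge2$, $q_0\in C^\infty(\Ob)$ and $\xi\in\R^n$. There are solutions $\phi_\pm=e^{i\zeta_\pm\cdot x}+r_\pm\in C^\infty(\Ob)$ of $A\phi_\pm=\lambda\phi_\pm$ with $\norm{r_\pm}_{L^2(\Omega)}\to0$ as $l\to\infty$. For any such solutions there are controls $f,h$, depending on $l$, with $u^f(T)=\phi_+$ and $u^h(T)=\phi_-$. For any such controls,
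\[
\hat{\dot q}(\xi)=-\lim_{l\to\infty}\Big[(\p_t^2f+\lambda f,\dot Kh)_\Sigma+(\dot\Lambda f(T),h(T))_{\p\Omega}\Big].
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:helm} gives the solutions, and Proposition~\ref{prop:control} gives the controls. The formula follows from \eqref{eq:id} and \eqref{eq:err}.
\end{proof}

The theorem applies in particular to the outgoing solutions used in~\cite{OYY}. In the next statement we display the a priori bound on $\dot q$, which is absorbed into the constant there.

\begin{thm}\label{thm:stab2}
Let $n\ge2$, $q_0\in C^\infty(\Ob)$ and $s>0$. There is $C>0$ such that, whenever $\norm{\dot q}_{L^\infty(\Omega)}\le M$,
\[
\norm{\dot q}_{H^{-s}(\R^n)}\le CM^{1-\alpha}\delta^\alpha\qquad\text{for all }\ 0<\alpha\le\frac{2s}{7(n+2s)} .
\]
In particular this holds for the exponent $\alpha=\frac{2s}{11(n+2s)}$ of~\cite{OYY}.
\end{thm}

\begin{proof}
By linearity we may assume $M=1$. Then $\norm{\dot q}_{L^2}\le C$, which settles the case $\delta\ge1$. So let $\delta<1$, in which case it suffices to treat the largest $\alpha$.

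For $k\ge1$ and $|\xi|\le k$, choose $l$ so that $\lambda=k^2$, and take $\phi_\pm$ from Lemma~\ref{lem:helm}. Then $\norm{\phi_\pm}_{H^m(\Omega)}\le C_mk^m$ and $\norm{r_\pm}_{L^2(\Omega)}\le C/k$. Corollary~\ref{cor:est} and \eqref{eq:err} give
\[
|\hat{\dot q}(\xi)|\le C(k^6\delta+k^{-1}),\qquad |\xi|\le k .
\]
If $\delta=0$, letting $k\to\infty$ shows that $\dot q=0$. Otherwise take $k=\delta^{-1/7}$ and $\rho=k^{2/(n+2s)}\le k$. Splitting the frequencies at $|\xi|=\rho$, we obtain
\[
\norm{\dot q}_{H^{-s}(\R^n)}^2\le C\big(\rho^nk^{-2}+\rho^{-2s}\norm{\dot q}_{L^2}^2\big)\le C\rho^{-2s}=C\delta^{\frac{4s}{7(n+2s)}} .\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}

Here we prove the two lemmas used in Proposition~\ref{prop:control}. Both arguments are classical. The second is Carleman's method with a linear weight.

\begin{lemma}\label{lem:bounded}
Let $p\in C^\infty([0,T]\times\R^n\times\Sph)$, and let $\beta$ be a bounded, rapidly decreasing function on $\R^n$. Then
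\[
v(t,x):=\int p(t,x,\xi/|\xi|)\,e^{i(x\cdot\xi+(T-t)|\xi|)}\beta(\xi)\,d\xi
\]
is smooth on $\overline Q$, and $\norm{v}_{H^m(Q)}\le C\norm{(1+|\xi|)^m\beta}_{L^2(\R^n)}$ with $C$ depending on $p$ and $m$ but not on $\beta$.
\end{lemma}

\begin{proof}
A derivative of $v$ of order at most $m$ is a finite sum of integrals of the same form. In each of them $p$ is replaced by one of its derivatives, and $\beta$ is multiplied by a function bounded by $(1+|\xi|)^m$. So $v$ is smooth, and it suffices to treat $m=0$.

Multiplying by a cutoff equal to $1$ on $\Ob$, we may assume that $p$ has compact support in $x$. Then $p(t,x,\theta)=\int e^{ix\cdot\eta}p_\eta(t,\theta)\,d\eta$ with $|p_\eta|\le C(1+|\eta|)^{-n-1}$, and
\[
v(t,x)=\int e^{ix\cdot\eta}\Big[\int e^{ix\cdot\xi}\,p_\eta(t,\xi/|\xi|)\,e^{i(T-t)|\xi|}\beta(\xi)\,d\xi\Big]d\eta .
\]
By Plancherel's theorem, the bracket has $L^2$ norm in $x$ at most $C(1+|\eta|)^{-n-1}\norm{\beta}_{L^2}$, uniformly in $t$. Integrating in $\eta$ finishes the proof.
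\end{proof}

\begin{lemma}\label{lem:ucp}
Let $V\in L^\infty(\R^n)$. If $g\in L^2(\R^n)$ has compact support and $\Delta g=Vg$ in $\R^n$, then $g=0$.
\end{lemma}

\begin{proof}
Since $\Delta g\in L^2$, we have $g\in H^2(\R^n)$. For $\tau>0$, the function $G=e^{\tau x_1}g$ satisfies $(\Delta-2\tau\p_1+\tau^2)G=VG$. The imaginary part of the symbol on the left has modulus $2\tau|\xi_1|$. Plancherel's theorem and Poincar\'e's inequality give
\[
2\tau\norm{\p_1G}_{L^2}\le\norm{V}_{L^\infty}\norm{G}_{L^2}\le C\norm{\p_1G}_{L^2},
\]
where $C$ depends only on $V$ and the support of $g$. For large $\tau$ this forces $\p_1G=0$, and hence $G=0$.
\end{proof}

\end{document}
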